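\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\dbar}{\overline\partial}
\newcommand{\dbarstar}{\overline\partial^*}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral stability through weak limits and quasimodes]
{Spectral Stability of the $\dbar$-Neumann Laplacian: Weak Limits and Quasimodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Fu and Zhu on the
variational eigenvalues of the $\dbar$-Neumann Laplacian under perturbation of
the domain. The two semi-continuity theorems are obtained by taking weak limits
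of resolvents, and the Lipschitz estimate by constructing quasimodes for a first
order operator. Each theorem is proved under weaker hypotheses. In particular,
the Lipschitz estimate holds for arbitrary pseudoconvex perturbations of a smooth
bounded pseudoconvex domain that satisfies property $(P_q)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The spectrum of the $\dbar$-Neumann Laplacian $\Box$ on a bounded domain in
$\C^n$ reflects the complex geometry of the boundary. It stays away from zero on
pseudoconvex domains (\cite{Hormander65}), and on such domains it is discrete
when the boundary satisfies Catlin's property $(P)$ (\cite{Catlin84, Straube97};
see \cite{BoasStraube99, ChenShaw01, Straube10} for background). Its dependence
on the domain was investigated by Fu and Zhu \cite{FuZhu22}. Related stability
problems for the elliptic regularization of $\Box$ and for the Kohn Laplacian are
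treated in \cite{FQZ21, FJZ24}.

The purpose of this paper is to simplify the proofs of the main results of
\cite{FuZhu22}. Throughout, $1\le q\le n-1$ and $k$ is a positive integer. We
write $\lambda^q_k(\Omega)$ for the $k^{\rm th}$ variational eigenvalue of $\Box$
on $(0,q)$-forms, and $d_H$ for the Hausdorff distance (see
Section~\ref{sec:prelim}). The first result is upper semi-continuity.

\begin{thm}\label{main1}
Let $\Omega\subset\C^n$ be a bounded domain with $C^1$ boundary. Given $\eps>0$,
there is a $\delta>0$ such that
\[
\lambda^q_k(\Omega')\le\lambda^q_k(\Omega)+\eps
\]
for every domain $\Omega'$ with $d_H(\Omega,\Omega')<\delta$.
\end{thm}

This is \cite[Theorem~1.1]{FuZhu22} when both domains are pseudoconvex. The
obstacle in comparing two domains is that restriction preserves $\Dom(\dbar)$ and
extension by zero preserves $\Dom(\dbarstar)$, while in general neither preserves
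both. Fu and Zhu overcome it with transition operators, built from translations
and from the $\dbar$-Neumann operators of the second domain. We instead solve
$(1+\Box)u=f$ on the perturbed domains and pass to a weak limit. The conditions
that define $\Dom(\Box)$ can then be checked one at a time.

The same weak limit, combined with Catlin's inequality, gives lower
semi-continuity.

\begin{thm}\label{main2}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain whose boundary is $C^1$
and satisfies property $(P_q)$. Given $\eps>0$, there is a $\delta>0$ such that
\[
\lambda^q_k(\Omega')\ge\lambda^q_k(\Omega)-\eps
\]
for every pseudoconvex domain $\Omega'$ with $d_H(\Omega,\Omega')<\delta$.
\end{thm}

This contains \cite[Theorem~1.2]{FuZhu22}, which assumes $q\ge2$, the stronger
property $(P_{q-1})$, and discreteness of the spectrum on $\Omega'$. For smooth
$\Omega$ the convergence has a linear rate.

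\begin{thm}\label{main3}
Let $\Omega\subset\C^n$ be a smooth bounded pseudoconvex domain whose boundary
satisfies property $(P_q)$, for instance one of finite $D_q$-type. There are
constants $\delta_0>0$ and $C_k>0$, depending only on $\Omega$, $q$, and $k$,
such that
\[
|\lambda^q_k(\Omega')-\lambda^q_k(\Omega)|\le C_k\,d_H(\Omega,\Omega')
\]
for every pseudoconvex domain $\Omega'$ with $d_H(\Omega,\Omega')<\delta_0$.
\end{thm}

In \cite[Theorem~1.3]{FuZhu22} this estimate is obtained when $\Omega$ and all of
its perturbations are smooth and of uniform finite $D_q$-type. The proof there
uses subelliptic estimates that are uniform over the family, a sharp Hardy
inequality, and a boundary decay theorem of Davies. None of these is needed here.
We rewrite the eigenvalue equation as the system $\dbar f=\sigma g$,
$\dbarstar g=\sigma f$, in which only $g$ is subject to a boundary condition.
Extending $f$ and cutting off $g$ produces an approximate solution on $\Omega'$,
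with an error that is bounded and supported in a thin shell. This is enough for
the linear rate.

The individual devices are not new. The extension and the cut-off are taken from
the proof of \cite[Theorem~5.6]{FuZhu22}, where they are applied to one and the
same form and then recombined through the Hodge decomposition on $\Omega'$. The
idea of applying Catlin's inequality on $\Omega'$ with a weight that comes from
$\Omega$ is also from that paper. Our weak limit argument is in the tradition of
Mosco convergence (\cite{Mosco69}; see \cite{LRX16} for Maxwell's equations), and
the passage to norm convergence follows the pattern of collectively compact
approximation \cite{Anselone71}. (For uniform compactness in families of
$\dbar$-Neumann problems, see also \cite{Upadrashta26}.) The first order system
is the usual supersymmetric one \cite[Chapter~5]{Thaller92}, and the last step in
the proof of Theorem~\ref{main3} is a form of the Kato--Temple argument
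\cite{Kato49}.

Section~\ref{sec:prelim} fixes the notation and states the classical results that
we quote. Theorems~\ref{main1}, \ref{main2}, and \ref{main3} are proved in
Sections~\ref{sec:upper}, \ref{sec:lower}, and \ref{sec:quant} respectively.
Section~\ref{sec:re} records what the proofs give for resolvents. No result of
\cite{FuZhu22} is used, and theorem numbers from that paper refer to its arXiv
version.

\section{Preliminary}\label{sec:prelim}

Let $\Omega\subset\C^n$ be a bounded domain. We denote by $\dbar=\dbar_p$ the
maximal Cauchy--Riemann operator on $L^2_{(0,p)}(\Omega)$, by $\dbarstar$ its
Hilbert space adjoint, and by $\vartheta$ its formal adjoint. On $(0,q)$-forms,
\[
\Box=\Box_\Omega=\dbar\,\dbarstar+\dbarstar\dbar
\]
with its natural domain is the self-adjoint operator of the closed form
$Q_\Omega(u,u)=\|\dbar u\|^2+\|\dbarstar u\|^2$ on
$\Dom(\dbar)\cap\Dom(\dbarstar)$. Since $\dbar$ and $\dbarstar$ have orthogonal
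ranges, every $u\in\Dom(\Box)$ satisfies
\begin{equation}\label{energy}
\|(1+\Box)u\|^2=\|u\|^2+2\|\dbar u\|^2+2\|\dbarstar u\|^2
+\|\dbarstar\dbar u\|^2+\|\dbar\,\dbarstar u\|^2 .
\end{equation}
Forms on a domain are regarded as elements of $L^2(\C^n)$ that vanish outside it.
Derivatives are always taken on the domain, before this extension. The symbol
$\wto$ denotes weak convergence in $L^2(\C^n)$.

The variational eigenvalues are
\[
\lambda_k(\Omega)=\lambda^q_k(\Omega)
=\inf_{\substack{L\subset\Dom(Q_\Omega)\\ \dim L=k}}\
\max_{\substack{u\in L\\ \|u\|=1}}Q_\Omega(u,u).
\]
By the spectral theorem, $\lambda_k(\Omega)$ is the infimum of those $t$ for which
the spectral projection of $\Box$ for $[0,t]$ has rank at least $k$. Put
$R_\Omega f=(1+\Box_\Omega)^{-1}(f|_\Omega)$. This is a self-adjoint operator on
$L^2_{(0,q)}(\C^n)$ with $0\le R_\Omega\le1$, and the description of
$\lambda_k(\Omega)$ just given shows that
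\begin{equation}\label{maxmin}
\frac1{1+\lambda_k(\Omega)}
=\sup_{\substack{L\subset L^2_{(0,q)}(\C^n)\\ \dim L=k}}\
\min_{\substack{f\in L\\ \|f\|=1}}\langle R_\Omega f,f\rangle .
\end{equation}
For a sequence of domains $\Omega_j$ we abbreviate $R_{\Omega_j}$, $Q_{\Omega_j}$,
and $R_\Omega$ to $R_j$, $Q_j$, and $R$.

As in \cite{FuZhu22}, $d_H(\Omega,\Omega')$ is the larger of the Hausdorff
distance between the two domains and that between their complements. If
$d_H(\Omega,\Omega')<\delta$, then
\begin{equation}\label{shell}
(\Omega\setminus\Omega')\cup(\Omega'\setminus\Omega)
\subset\{z\in\C^n\mid\dist(z,\partial\Omega)<\delta\}.
\end{equation}
We write $\Omega_j\to\Omega$ if $d_H(\Omega,\Omega_j)\to0$. In that case each
compact subset of $\Omega$ lies in $\Omega_j$ for all large $j$. An increasing
exhaustion of $\Omega$ converges to $\Omega$ in this sense.

For a real $C^2$ function $b$ and a form $u=\sum'_{|J|=q}u_J\,d\bar z_J$, let
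\[
H_q(b)(u)=\sideset{}{'}\sum_{|K|=q-1}\sum_{i,l=1}^n
\frac{\partial^2b}{\partial z_i\partial\bar z_l}\,u_{iK}\ol{u_{lK}} .
\]
The boundary $\partial\Omega$ has \emph{property $(P_q)$} if for each $M>0$ there
are a neighborhood $U$ of $\partial\Omega$ and a $\varphi\in C^\infty(U)$ such
that $0\le\varphi\le1$ and $H_q(\varphi)(u)\ge M|u|^2$ on $U$ for all
$(0,q)$-forms $u$. The last condition says that any $q$ eigenvalues of the complex
Hessian of $\varphi$ add up to at least $M$. In particular, $(P_{q-1})$ implies
$(P_q)$.

We quote three classical facts, each about a single domain.

\smallskip
\noindent(A) \emph{If $\partial\Omega$ is $C^1$, then the restrictions of forms in
$C_0^\infty(\C^n)$ are dense in $\Dom(\dbar)$ for the graph norm.} One localizes
by a partition of unity, translates each boundary piece outward, and mollifies.
See \cite[\S1.2]{Hormander65}.

\smallskip
\noindent(B) (Catlin's inequality \cite{Catlin84}, in the form
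\cite[(2-10)]{BoasStraube99}.) \emph{If $\Omega$ is smooth and pseudoconvex,
$b\in C^2(\ol\Omega)$, and $b\le0$, then}
\begin{equation}\label{catlin}
\int_\Omega e^b H_q(b)(u)\,dV\le Q_\Omega(u,u),\qquad u\in\Dom(Q_\Omega).
\end{equation}

\noindent(C) (Kohn and Nirenberg \cite{KohnNirenberg65}; see
\cite[Theorem~4.6]{Straube10}.) \emph{If $\Omega$ is smooth and pseudoconvex and
$N=\Box^{-1}$ is compact on $L^2_{(0,q)}(\Omega)$, then $N$ is a compact operator
on the Sobolev space $W^s_{(0,q)}(\Omega)$ for every $s\ge0$.}

\section{Upper semi-continuity}\label{sec:upper}

Both semi-continuity theorems rest on the following lemma, in which no
pseudoconvexity is assumed.

\begin{lem}\label{weak}
Let $\Omega_j\to\Omega$. Suppose that $\partial\Omega$ is $C^1$, or that
$\Omega_j\subset\Omega$ for all $j$. If $f_j\wto f$, then $R_jf_j\wto Rf$.
Moreover, $R_j\to R$ strongly.
\end{lem}

\begin{proof}
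Let $g_j$ and $h_j$ be forms on $\Omega_j$ with $g_j\wto g$ and $h_j\wto h$. The
limits vanish almost everywhere outside $\Omega$. (In the $C^1$ case this follows
from \eqref{shell}, as $\partial\Omega$ has measure zero.) We make two
observations.

(i) If $h_j=\dbar g_j$ on $\Omega_j$, then $h=\dbar g$ on $\Omega$. Indeed, for
each $\phi\in C_0^\infty(\Omega)$ we have
$\langle g_j,\vartheta\phi\rangle=\langle h_j,\phi\rangle$ when $j$ is large, and
we may let $j\to\infty$.

(ii) If $h_j=\dbarstar g_j$ on $\Omega_j$, then $g\in\Dom(\dbarstar)$ and
$h=\dbarstar g$ on $\Omega$. Indeed,
$\langle g_j,\dbar\phi\rangle=\langle h_j,\phi\rangle$ for all
$\phi\in C_0^\infty(\C^n)$, and for all $\phi\in\Dom(\dbar_\Omega)$ if
$\Omega_j\subset\Omega$. Letting $j\to\infty$, and using (A) in the $C^1$ case,
we get $\langle g,\dbar\phi\rangle=\langle h,\phi\rangle$ for all
$\phi\in\Dom(\dbar_\Omega)$.

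Now put $u_j=R_jf_j$. By \eqref{energy}, the five sequences
\[
u_j,\qquad\dbar u_j,\qquad\dbarstar u_j,\qquad
\dbarstar\dbar u_j,\qquad\dbar\,\dbarstar u_j
\]
are bounded. Hence any subsequence has a further subsequence along which all five
converge weakly. Let $u$ be the limit of $u_j$. By (i) and (ii), the other four
limits are $\dbar u$, $\dbarstar u$, $\dbarstar\dbar u$, and $\dbar\,\dbarstar u$,
and $u\in\Dom(\Box_\Omega)$. The equation $u_j+\Box u_j=f_j$ holds on any given
compact subset of $\Omega$ for large $j$, so $u+\Box u=f$ on $\Omega$. Thus
$u=Rf$, which proves the first assertion.

Applying it twice gives $R_jf\wto Rf$ and $R_j^2f\wto R^2f$. Therefore
$\|R_jf\|^2=\langle R_j^2f,f\rangle\to\|Rf\|^2$, and $R_jf\to Rf$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
It suffices to show that $\limsup\lambda_k(\Omega_j)\le\lambda_k(\Omega)$ whenever
$\Omega_j\to\Omega$. Let $L\subset L^2_{(0,q)}(\C^n)$ have dimension $k$. By
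Lemma~\ref{weak}, $R_j\to R$ uniformly on the unit sphere of $L$. Hence, by
\eqref{maxmin},
\[
\liminf_{j\to\infty}\frac1{1+\lambda_k(\Omega_j)}
\ge\min_{f\in L,\ \|f\|=1}\langle Rf,f\rangle .
\]
Take the supremum over $L$ and use \eqref{maxmin} once more.
\end{proof}

\section{Lower semi-continuity and property $(P)$}\label{sec:lower}

We need Catlin's inequality on domains with no boundary regularity. This
extension is due to Straube \cite{Straube97}. It also follows at once from
Lemma~\ref{weak}.

\begin{lem}\label{rough}
Let $\Omega$ be any bounded pseudoconvex domain, and let $b\in C^2(\ol\Omega)$ with
$b\le0$. Then the inequality in \eqref{catlin} holds for all
$u\in\Dom(\Box_\Omega)$. In particular, $\lambda_1(\Omega)>0$.
\end{lem}

\begin{proof}
Write $u=Rf$, exhaust $\Omega$ by smooth pseudoconvex domains $\Omega_j$, and put
$u_j=R_jf$. By Lemma~\ref{weak}, $u_j\to u$ in norm, and so
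\[
Q_j(u_j,u_j)=\langle f-u_j,u_j\rangle\to\langle f-u,u\rangle=Q_\Omega(u,u).
\]
We can therefore pass to the limit in \eqref{catlin} for $u_j$ on $\Omega_j$. For
the last assertion, take $b=|z|^2-\sup_\Omega|z|^2$.
\end{proof}

\begin{thm}\label{norm}
Let $\Omega$ be as in Theorem~\ref{main2}, and let $\Omega_j\to\Omega$ be
pseudoconvex. Then $R$ is compact and $\|R_j-R\|\to0$.
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{null}
g_j\wto0\quad\Longrightarrow\quad\|R_jg_j\|\to0 .
\end{equation}
We may assume $\|g_j\|\le1$. Put $u_j=R_jg_j$. Then $Q_j(u_j,u_j)\le1$ by
\eqref{energy}, and $u_j\wto0$ by Lemma~\ref{weak}. If
$\zeta\in C_0^\infty(\Omega)$, then for large $j$ the form $\zeta u_j$ has compact
support in $\Omega_j$, and
\[
\|\nabla(\zeta u_j)\|^2
=4\big(\|\dbar(\zeta u_j)\|^2+\|\vartheta(\zeta u_j)\|^2\big)
\]
is bounded. By Rellich's theorem, $\|u_j\|_F\to0$ for every compact set
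$F\subset\Omega$.

Given $M>0$, let $U$ and $\varphi$ be as in property $(P_q)$. Choose
$\psi\in C_0^\infty(U)$ with $0\le\psi\le1$ and $\psi=1$ on an open neighborhood
$V$ of $\partial\Omega$. Then $b=\psi\cdot(\varphi-1)$ belongs to
$C_0^\infty(\C^n)$ and satisfies $-1\le b\le0$. The set $F=\Omega\setminus V$ is
compact, and by \eqref{shell} it equals $\Omega_j\setminus V$ for large $j$.
Lemma~\ref{rough} on $\Omega_j$ gives
\[
\frac Me\,\|u_j\|_V^2\le Q_j(u_j,u_j)+C\|u_j\|_F^2,
\]
where $C$ depends only on $b$. Hence $\limsup\|u_j\|^2\le e/M$. As $M$ is
arbitrary, \eqref{null} follows.

For the constant sequence $\Omega_j=\Omega$, \eqref{null} says that $R$ is compact.
Suppose that $\|R_j-R\|$ does not tend to $0$. After passing to a subsequence,
there are unit vectors $f_j\wto f$ with $\|(R_j-R)f_j\|$ bounded away from $0$.
But in
\[
(R_j-R)f_j=(R_j-R)f+R_j(f_j-f)-R(f_j-f)
\]
the three terms on the right tend to $0$, by Lemma~\ref{weak}, by \eqref{null},
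and by the compactness of $R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\Omega_j\to\Omega$ be pseudoconvex. By \eqref{maxmin} and Theorem~\ref{norm},
\[
\Big|\frac1{1+\lambda_k(\Omega_j)}-\frac1{1+\lambda_k(\Omega)}\Big|
\le\|R_j-R\|\to0 .
\]
Thus $\lambda_k(\Omega_j)\to\lambda_k(\Omega)$ along every such sequence, which
proves the theorem.
\end{proof}

\section{Quantitative estimates}\label{sec:quant}

We first explain why Theorem~\ref{main3} covers finite type domains. If $\Omega$
is smooth, bounded, pseudoconvex, and of finite $D_q$-type, then Catlin's
construction \cite[Theorem~9.2]{Catlin87} provides constants $c,\alpha>0$ and, for
each small $t>0$, a function $\varphi_t\in C^\infty(\ol\Omega)$ with
$|\varphi_t|\le1$ and $H_q(\varphi_t)(u)\ge ct^{-2\alpha}|u|^2$ within distance
$t$ of the boundary. The existence of these functions is also part of the
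definition of uniform finite type in \cite[\S5]{FuZhu22}. Smooth extensions of
$(\varphi_t+2)/4$ across $\partial\Omega$ show that property $(P_q)$ holds.

On any bounded domain $\Omega$, consider the self-adjoint operator
\[
B_p(f,g)=(\dbarstar g,\ \dbar f),\qquad
\Dom(B_p)=\Dom(\dbar_p)\oplus\Dom(\dbarstar_p),
\]
on $L^2_{(0,p)}(\Omega)\oplus L^2_{(0,p+1)}(\Omega)$, and set
$B_\Omega=B_{q-1}\oplus B_q$. By the \emph{positive part} of a self-adjoint
operator we mean its restriction to its spectral subspace for $(0,\infty)$.

\begin{lem}\label{susy}
If $\Omega$ is a bounded pseudoconvex domain, then the positive part of $B_\Omega$
is unitarily equivalent to $\Box_\Omega^{1/2}$.
\end{lem}

\begin{proof}
Let $\dbar_p=\Phi A$ be the polar decomposition. Here $A=(\dbarstar\dbar)^{1/2}$,
and $\Phi$ is unitary from $X_p=(\ker\dbar_p)^\perp$ onto
$Y_p=(\ker\dbarstar_p)^\perp$. The space $(\ker B_p)^\perp=X_p\oplus Y_p$ is the
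orthogonal sum of the two subspaces $\{(f,\pm\Phi f)\mid f\in X_p\}$, and $B_p$
acts on them by $f\mapsto\pm Af$. So the positive part of $B_p$ is equivalent to
$(\dbarstar\dbar)^{1/2}$ on $X_p$ and, through $\Phi$, to
$(\dbar\,\dbarstar)^{1/2}$ on $Y_p$. Since $\ker\Box=0$ by Lemma~\ref{rough}, we
have $L^2_{(0,q)}(\Omega)=Y_{q-1}\oplus X_q$, and $\Box$ is the direct sum of
$\dbar\,\dbarstar$ on $Y_{q-1}$ and $\dbarstar\dbar$ on $X_q$.
\end{proof}

For the rest of this section $\Omega$ is as in Theorem~\ref{main3}. By
Lemma~\ref{rough} and Theorem~\ref{norm}, $N=\Box_\Omega^{-1}$ exists and is
compact. Put
\[
\sigma=\lambda_k(\Omega)^{1/2}>0,\qquad E=\ker(B_\Omega-\sigma),\qquad m=\dim E .
\]
By Lemma~\ref{susy}, $m$ is the finite dimension of
$E_0=\ker(\Box_\Omega-\sigma^2)$. Constants denoted by $C$ depend only on
$\Omega$, $q$, and $k$.

\begin{lem}\label{smooth}
The elements of $E$ are smooth on $\ol\Omega$.
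\end{lem}

\begin{proof}
By (C), $1-\sigma^2N$ is a Fredholm operator of index zero on
$W^s=W^s_{(0,q)}(\Omega)$. Its range lies in $W^s\cap E_0^\perp$, which has
codimension $m$ in $W^s$ because $W^s$ is dense in $L^2$. Its kernel
$W^s\cap E_0$ therefore has dimension at least $m$. Thus $E_0\subset W^s$ for all
$s$, and the elements of $E_0$ are smooth on $\ol\Omega$. If
$(f,g)\in\ker(B_p-\sigma)$ with $p=q-1$ or $p=q$, then $\dbar f=\sigma g$ and
$\dbarstar g=\sigma f$. Whichever of $f$ and $g$ has degree $q$ belongs to $E_0$,
and the other is obtained from it by differentiation.
\end{proof}

We now move $E$ to a nearby domain.

\begin{lem}\label{quasi}
Let $\delta>0$ be sufficiently small, and let $\Omega'$ be a domain with
$d_H(\Omega,\Omega')<\delta$. There is a linear map
$T\colon E\to\Dom(B_{\Omega'})$ such that, for every unit vector $x\in E$, the
vectors $y=Tx$ and $r=(B_{\Omega'}-\sigma)y$ satisfy
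\begin{equation}\label{q}
\|y\|^2\ge1-C\delta,\qquad\|r\|^2\le C\delta,\qquad
|\langle r,y\rangle|\le C\delta .
\end{equation}
\end{lem}

\begin{proof}
Let $d(z)=\dist(z,\partial\Omega)$ and $S=\{z\in\C^n\mid d(z)\le2\delta\}$. For
small $\delta$, the shell $S$ has volume at most $C\delta$, and $d$ is smooth up
to $\partial\Omega$ on $S\cap\ol\Omega$. Fix a smooth function $\chi$ with
$\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$. Let $\eta=\chi(d/\delta)$ on
$\Omega$ and $\eta=0$ elsewhere. By \eqref{shell}, $\eta\in C_0^\infty(\Omega')$
and $\Omega'\setminus S=\Omega\setminus S$.

It suffices to define $T$ on each of the two summands $\ker(B_p-\sigma)$ of $E$.
For $(f,g)$ in such a summand, let $\widehat f\in C_0^\infty(\C^n)$ be an extension
of $f$. We choose the extensions on a basis, once and for all, and extend
linearly. Put
\[
T(f,g)=\big(\widehat f\,|_{\Omega'},\ \eta g\big).
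\]
This lies in the domain of $B_p$ on $\Omega'$, since the first entry is smooth on
$\C^n$ and the second has compact support in $\Omega'$. Applying $B_p-\sigma$ to
it gives
\begin{equation}\label{residual}
\big(\vartheta(\eta g)-\sigma\widehat f,\ \ \dbar\widehat f-\sigma\eta g\big),
\end{equation}
which vanishes on $\Omega'\setminus S$. On $\Omega$ we have
\[
\vartheta(\eta g)=\eta\,\vartheta g-\delta^{-1}\chi'(d/\delta)\,g_\nu,\qquad
g_\nu=\sideset{}{'}\sum_{|K|=p}\sum_{i=1}^n
\frac{\partial d}{\partial z_i}\,g_{iK}\,d\bar z_K .
\]
Because $g$ is smooth on $\ol\Omega$ and belongs to $\Dom(\dbarstar)$, the form
$g_\nu$ vanishes on $\partial\Omega$. Hence $g_\nu=O(\delta)$ on $S\cap\Omega$,
and \eqref{residual} is bounded pointwise, independently of $\delta$ and
$\Omega'$.

As $E$ is finite dimensional, we conclude that $|x|+|y|+|r|\le C$ pointwise for
all unit vectors $x\in E$, while $y=x$ and $r=0$ outside $S$. The three estimates
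in \eqref{q} follow from the bound on the volume of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $l+1,\dots,l+m$ be the indices $i$ with $\lambda_i(\Omega)=\sigma^2$. Choose
$0<\gamma<\sigma$ so that $\sigma$ is the only point of the spectrum of
$\Box_\Omega^{1/2}$ in the closure of $I=(\sigma-\gamma,\sigma+\gamma)$. Let
$\Omega'$ be pseudoconvex with $d_H(\Omega,\Omega')<\delta<\delta_0$. If
$\delta_0$ is small enough, then Theorems~\ref{main1} and \ref{main2}, applied to
the first $l+m+1$ eigenvalues, show that $\lambda_i(\Omega')^{1/2}$ lies to the
left of $\ol I$ for $i\le l$, in $I$ for $l<i\le l+m$, and to the right of $\ol I$
for $i=l+m+1$. The spectrum of $\Box_{\Omega'}^{1/2}$ in $I$ thus consists of
exactly $m$ eigenvalues, counted with multiplicity, and one of them is
$\sigma'=\lambda_k(\Omega')^{1/2}$. By Lemma~\ref{susy}, the same is true of
$B_{\Omega'}$. Let $\Pi$ be the spectral projection of $B_{\Omega'}$ for $I$; it
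has rank $m$.

Let $x$, $y$, and $r$ be as in Lemma~\ref{quasi}. By the spectral theorem and
\eqref{q},
\begin{equation}\label{gap}
\|(1-\Pi)y\|\le\gamma^{-1}\|r\|\le C\delta^{1/2}.
\end{equation}
Hence $\|\Pi y\|^2\ge1/2$, after decreasing $\delta_0$ if necessary. So $\Pi T$ is
injective on $E$ and, by counting dimensions, maps $E$ onto the range of $\Pi$. We
can therefore choose the unit vector $x$ so that
$B_{\Omega'}\Pi y=\sigma'\,\Pi y$. Since $\Pi$ commutes with $B_{\Omega'}$,
\[
(\sigma'-\sigma)\|\Pi y\|^2=\langle r,\Pi y\rangle
=\langle r,y\rangle-\langle r,(1-\Pi)y\rangle .
\]
By \eqref{q} and \eqref{gap}, both terms on the right are at most $C\delta$ in
absolute value. Consequently
\[
|\lambda_k(\Omega')-\lambda_k(\Omega)|=(\sigma'+\sigma)\,|\sigma'-\sigma|
\le C\delta .
\]
Letting $\delta$ decrease to $d_H(\Omega,\Omega')$ completes the proof.
\end{proof}

\begin{remark}
The linear rate is optimal, as one sees by dilating a ball (\cite[\S5]{FuZhu22}).
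For arbitrary pseudoconvex perturbations of a smooth domain of finite type,
\cite[Theorem~5.6]{FuZhu22} gives an upper bound of order $d_H^{1/2}$.
Theorem~\ref{main3} improves this to a two-sided bound of order $d_H$.
\end{remark}

\section{Resolvent convergence}\label{sec:re}

For $w\in\C\setminus[0,\infty)$, extend $(\Box_\Omega-w)^{-1}$ by zero to
$L^2_{(0,q)}(\C^n)$, as was done for $w=-1$. The first part of the next theorem is
\cite[Theorem~6.1]{FuZhu22} when all the domains are pseudoconvex.

\begin{thm}
Let $\Omega$ be a bounded domain with $C^1$ boundary, let $\Omega_j\to\Omega$, and
let $w\in\C\setminus[0,\infty)$. Then
$(\Box_{\Omega_j}-w)^{-1}\to(\Box_\Omega-w)^{-1}$ strongly. If all the domains are
pseudoconvex and $\partial\Omega$ satisfies property $(P_q)$, then the convergence
is in norm.
\end{thm}

\begin{proof}
The operators in question are $h(R_j)$ and $h(R)$, where $h(t)=t/(1-(1+w)t)$ is
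continuous on $[0,1]$. Approximate $h$ uniformly by polynomials, and apply
Lemma~\ref{weak} and Theorem~\ref{norm}.
\end{proof}

\end{document}
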